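\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}

\title[Hall effect in variable range hopping]{The Hall mobility in variable range hopping decays faster than any power of the temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hall effect of hopping electrons is produced by triads of localized states. For the Hall mobility in Mott's regime two incompatible laws have been proposed: a power of the temperature, and a stretched exponential of Mott type. We study the standard model, the Miller--Abrahams network on a marked Poisson point process with Holstein's three-site currents. For $d\ge2$ we prove that the Hall mobility at large inverse temperature $\beta$ is at most $\exp\{-c\ln^2\beta\}$, uniformly in the volume. The power law is therefore false. The same bound holds when the contributions of the triads are summed in absolute value. For $d\ge3$ we prove that this sum obeys Mott's law with the same constant as the longitudinal conductivity. Hence the stretched exponential law could only arise from exponentially accurate cancellations between triads.
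\end{abstract}

\maketitle

\section{Introduction}

At low temperature, electrons in a strongly disordered solid move by phonon-assisted hops between localized states. In linear response this is described by the Miller--Abrahams resistor network \cite{MA,AHL}. If the density of states is constant near the Fermi level and $d\ge2$, the conductivity at inverse temperature $\beta$ follows Mott's law of variable range hopping (v.r.h.),
\begin{equation}\label{mott}
\sigma(\beta)=e^{-(1+o(1))\zeta},\qquad \zeta=\text{const}\cdot\beta^{\frac1{d+1}},
\end{equation}
where $e^{-\zeta}$ is the conductance at which the network starts to percolate. A proof of \eqref{mott} is given in \cite{F}, on the basis of the crossing estimates of \cite{FM,FH}.

The response to a magnetic field is much less understood. Holstein \cite{H} showed that two-site hops give no Hall current, and that the effect comes from the interference between a direct hop and a hop through a third site. Each triad of sites thus acts as a small current source placed in the network. The Hall mobility $\mu(\beta)$ is the ratio between the Hall conductivity per unit field and $\sigma(\beta)$. Its percolation analysis, which looks for the triads with the largest contribution, goes back to \cite{BB,FP}. It has produced two different answers. One is
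\begin{equation}\label{explaw}
\mu(\beta)\approx e^{-\alpha\zeta}\qquad\text{for some }\alpha>0,
\end{equation}
with $\alpha\approx3/8$ for $d=3$ according to Gr\"unewald, M\"uller, Thomas and W\"urtz \cite{GMTW}. The other, due to Gal'perin, German and Karpov \cite{GGK}, is
\begin{equation}\label{powlaw}
\mu(\beta)\approx\beta^{-\alpha}\qquad\text{for some }\alpha .
\end{equation}
It is attributed to rare \emph{optimal triads}: three nearby sites with energies close to $\zeta/\beta$, placed where three current-carrying branches meet. The same disagreement exists for the anomalous Hall effect (compare \cite{LLS} with \cite{BuB}). Shumilin and Stepina \cite{SS} review the question. They find that simulations in $d=2$ are better fitted by \eqref{explaw}, and they raise objections to the assumption that optimal triads have polynomial probability. We know of no previous rigorous result on the low temperature behavior of $\mu(\beta)$.

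Our results, stated in Section~\ref{sec_main}, are the following. We write $\mu^*\ge\mu$ for the mobility obtained by adding the contributions of the triads in absolute value. An argument based on the largest contributions estimates $\mu^*$.

\smallskip
$\bullet$ {\bf Theorem~\ref{thm_UB}.} For $d\ge2$ and large $\beta$ we have $\mu(\beta)\le\mu^*(\beta)\le e^{-c\ln^2\beta}$. This disproves \eqref{powlaw} for every exponent $\alpha$.

\smallskip
$\bullet$ {\bf Theorem~\ref{thm_LB}.} For $d\ge3$ we have $\mu^*(\beta)=e^{-o(\zeta)}$. So $\mu^*$ follows neither \eqref{explaw} nor \eqref{powlaw}.

\smallskip
We do not prove a lower bound on $\mu$ itself. We also leave open Theorem~\ref{thm_LB} for $d=2$, and whether $\ln^2\beta$ is the exact order of $-\ln\mu^*$.

Let us explain the origin of $\ln^2\beta$. A triad can be efficient only if two of its sites are close both in position and in energy. Current flows between two such sites only if it reaches them by separate routes. However, their neighbors of much lower energy are better connected to each other than to the pair, and so they short it. To avoid this, the configuration must contain a further site on each of about $\ln\beta$ scales in position and energy, and each of these sites costs a power of $\beta$. The main difficulty is that this small probability must be compared with $\sigma(\beta)$, for which \eqref{mott} is far too imprecise, and that the current might concentrate on rare configurations. We show by local modifications of the network that this concentration costs at most a power of $\beta$. No information on the percolation threshold is needed here.

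For Theorem~\ref{thm_LB} we use that the integral of a Jacobian is determined by boundary values. For $d\ge3$ there are many surfaces that stay in well-connected regions of the network. On them we find triples of sites whose potentials span a triangle of large mean area, and we join these sites to a triad by chains of high-energy sites.

\smallskip
{\bf Outline of the paper.} Section~\ref{sec_model} defines the model. Section~\ref{sec_perc} recalls two known facts, needed only for the lower bound. The main results are in Section~\ref{sec_main}. Sections~\ref{sec_net} and~\ref{sec_local} contain the estimates used in both proofs, which are completed in Sections~\ref{sec_UB} and~\ref{sec_LB} and in Appendix~\ref{app}.

\section{V.r.h.\ resistor network and Hall conductivity}\label{sec_model}

Fix $d\ge2$, $\rho>0$ and a probability density $f$ on $[-1,1]$. We assume that $f$ and $1/f$ are bounded and that $f$ is constant near the Fermi level $0$. A \emph{site} is a pair $p=(x_p,e_p)\in\R^d\times[-\beta,\beta]$, where $x_p$ is the position and $e_p$ is the energy multiplied by $\beta$. We set
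\[
Q_r:=[-r/2,r/2)^d,\qquad \dd(p,q):=|x_p-x_q|+|e_p-e_q| .
\]
A site is said to be in $A\subset\R^d$ when its position is.

As in \cite{SS} we use periodic boundary conditions. The configuration $\omega$ is the $L\Z^d$--periodic extension of a Poisson point process (PPP) on $Q_L\times[-\beta,\beta]$ with intensity measure
\[
m(dx,de):=\rho\beta^{-1}f(e/\beta)\,dx\,de .
\]
\emph{Edges} and \emph{triads} are unordered pairs and triples of distinct sites. Sums over all edges or triads are taken modulo $L\Z^d$, and sites are always added or removed together with their translates.

\begin{Definition}[Conductances and triad weights]
Let $\eps_{pq}:=\frac12(|e_p|+|e_q|+|e_p-e_q|)$. The conductance of the edge $\{p,q\}$ is
\[
g_{pq}:=e^{-w(p,q)},\qquad w(p,q):=|x_p-x_q|+\eps_{pq}.
\]
The weight of the triad $T=\{p,q,r\}$, with perimeter ${\rm per}(T)$, is
\[
\gamma_T:=e^{-{\rm per}(T)/2}\big(e^{|e_p|-\eps_{pq}-\eps_{pr}}+e^{|e_q|-\eps_{pq}-\eps_{qr}}+e^{|e_r|-\eps_{pr}-\eps_{qr}}\big).
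\]
\end{Definition}
Up to constant factors, these are the rates \cite[Eq.~(11), (12)]{SS} with localization length $2$. The function $w$ is $1$--Lipschitz for $\dd$ in each variable. Note that $\eps_{pq}$ is the length of the smallest interval containing $0,e_p,e_q$. Let $\eps_T$ be the length of the smallest interval containing $0,e_p,e_q,e_r$. Then $\eps_{pq}+\eps_{pr}-|e_p|\ge\eps_T$, with equality if $e_p$ is the middle energy. Hence
\begin{equation}\label{gamma}
1\le\gamma_T\,e^{{\rm per}(T)/2+\eps_T}\le3 .
\end{equation}

\begin{Definition}[Harmonic coordinates and dissipation]
A map $u:\omega\to\R^d$ is \emph{admissible} if $u_p-x_p$ is periodic. We set
\[
\cD(u):=\sum_{\{p,q\}}g_{pq}|u_p-u_q|^2,\qquad \cE(\omega):=\min_{u\text{ admissible}}\cD(u),
\]
and we call $\Phi=(\Phi^1,\dots,\Phi^d)$ the minimizer, which is unique up to a constant. The \emph{dissipation} of an edge is $P_{pq}:=g_{pq}|\Phi_p-\Phi_q|^2$.
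\end{Definition}

Given two real functions $u,v$ and an ordering of $T=\{p,q,r\}$, let $S_T(u,v)$ be the oriented area of the triangle with vertices $(u_p,v_p)$, $(u_q,v_q)$, $(u_r,v_r)$. We abbreviate $S_T(x):=S_T(x^1,x^2)$ and $S_T(\Phi):=S_T(\Phi^1,\Phi^2)$. In a weak magnetic field $B$ acting in the $(1,2)$--plane, a real potential $u$ produces, in suitable units, the currents
\[
J_{pq}=g_{pq}(u_p-u_q)+\frac B6\sum_r\gamma_{pqr}S_{pqr}(x)(2u_r-u_p-u_q)
\]
(cf.~\cite[Eq.~(6)]{BuB} and \cite[Eq.~(10)]{SS}). Writing $\cD(\cdot,\cdot)$ for the bilinear form of $\cD$, we have
\[
\sum_{\{p,q\}}J_{pq}(v_p-v_q)=\cD(u,v)+B\sum_T\gamma_TS_T(x)S_T(u,v).
\]
By Kirchhoff's law this vanishes for periodic $v$. So the current in the second direction can be computed with $v=\Phi^2$ in place of $v=x^2$. In a unit electric field along the first direction $u=-\Phi^1+O(B)$, and the periodic correction is $\cD$--orthogonal to $\Phi^2$. The term of order $B$ in the transverse current density is therefore $BL^{-d}\sum_Th_T$, where
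\begin{equation}\label{hT}
h_T:=\gamma_T\,S_T(x)\,S_T(\Phi)
\end{equation}
is the \emph{contribution of the triad} $T$. This is the network version of the classical formula for the low field Hall effect in composites (see \cite{BM}).

\begin{Definition}[Conductivities and Hall mobility]
We set
\[
\sigma_L:=\frac{\E[\cE]}{dL^d},\qquad \sigma^H_L:=\frac1{L^d}\E\Big[\sum_Th_T\Big],\qquad \sigma^*_L:=\frac1{L^d}\E\Big[\sum_T|h_T|\Big],
\]
\[
\mu(\beta):=\limsup_{L\to\infty}\frac{|\sigma^H_L|}{\sigma_L},\qquad \mu^*(\beta):=\limsup_{L\to\infty}\frac{\sigma^*_L}{\sigma_L}.
\]
\end{Definition}

\section{The graph $\cG_\ell$ and the critical conductance}\label{sec_perc}

Given a set of sites, let $\cG_\ell$ be the graph whose edges are the pairs with $w(p,q)\le\ell$. Let $\lambda_c\in(0,\infty)$ be the critical intensity for percolation of $\cG_1$ on a homogeneous PPP in $\R^d\times\R$ (only sites with $|e_p|\le1$ matter; see \cite[Appendix~A]{F}). By scaling, $\cG_\ell$ is supercritical at intensity $\lambda$ if $\lambda\ell^{d+1}>\lambda_c$. The exponent in \eqref{mott} is
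\begin{equation}\label{zeta}
\zeta:=\Big(\frac{\lambda_c\beta}{\rho f(0)}\Big)^{\frac1{d+1}} .
\end{equation}

\begin{Fact}[Faggionato {\cite[Theorems~7.4 and~7.6]{F}}]\label{fact_mott}
Let $\E^0$ be the Palm expectation of the PPP with intensity $m$ in infinite volume, and let $\tau_q$ be the translation by $-x_q$. Set
\[
\sigma(\beta):=\frac\rho2\inf_\varphi\E^0\Big[\sum_qg_{0q}\big(x^1_q-\varphi(\tau_q\omega)+\varphi(\omega)\big)^2\Big],
\]
where $\varphi$ is bounded and measurable. Then $\limsup_{\beta\to\infty}\zeta^{-1}\ln\sigma(\beta)\le-1$.
\end{Fact}

By martingale convergence and dominated convergence, the infimum can be restricted to functions $\varphi$ depending on a bounded region. For such a $\varphi$ we can use $x_p^1-\varphi(\tau_p\omega)$ as a test function in the periodic network. Since $\sigma_L=L^{-d}\E[\cD(\Phi^1)]$ by symmetry, this gives
\begin{equation}\label{usc}
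\limsup_{L\to\infty}\sigma_L\le\sigma(\beta).
\end{equation}

\begin{Fact}[Faggionato and Hartarsky {\cite[Theorem~2.4 and Section~3]{FH}}]\label{fact_cross}
Consider a homogeneous PPP on $\R^d\times\R$ with intensity $\lambda$, and let $\lambda\ell^{d+1}>\lambda_c$. There is $c>0$ such that, for $r$ large, with probability at least $1-e^{-cr^{d-1}}$ some path of $\cG_\ell$ crosses $Q_r$ in the first direction.
\end{Fact}
For nonnegative energies this was proved earlier in \cite{FM}.

\section{Main results}\label{sec_main}

\begin{Theorem}[No power law]\label{thm_UB}
Let $d\ge2$. There are $c,\beta_0>0$, depending only on $d,\rho,f$, such that
\[
|\sigma_L^H|\le\sigma^*_L\le e^{-c\ln^2\beta}\,\sigma_L\qquad\text{for all }\beta\ge\beta_0,\ L\ge2\beta^2 .
\]
In particular, $\lim_{\beta\to\infty}\beta^\alpha\mu(\beta)=0$ for every $\alpha$.
\end{Theorem}

The proof is given in Section~\ref{sec_UB}. It uses only the upper bound in \eqref{gamma}. It applies equally if $S_T(x)$ in \eqref{hT} is replaced by any factor, of either sign, bounded by a polynomial in $\beta$ and ${\rm per}(T)$. By Markov's inequality the theorem also controls single samples: $L^{-d}\sum_T|h_T|\le e^{-\frac c2\ln^2\beta}\sigma_L$ with probability at least $1-e^{-\frac c2\ln^2\beta}$.

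\begin{Theorem}[Mott's law for the total contribution of the triads]\label{thm_LB}
Let $d\ge3$. Then
\[
\lim_{\beta\to\infty}\frac1\zeta\ln\Big(\limsup_{L\to\infty}\sigma_L^*\Big)=-1,\qquad \lim_{\beta\to\infty}\frac1\zeta\ln\mu^*(\beta)=0 .
\]
\end{Theorem}

The proof is given in Section~\ref{sec_LB}.

\begin{Remark}\rm
Fix $\theta\in(0,1)$. Multiply each $\gamma_T$ by $1+\theta\,{\rm sign}(h_T)$, or each by $1-\theta\,{\rm sign}(h_T)$. Then $\sigma_L^H$ becomes $\sigma_L^H\pm\theta\sigma^*_L$, and for $d\ge3$ one of the two choices gives a Hall mobility $e^{-o(\zeta)}$. So \eqref{explaw} cannot follow from any argument that is insensitive to such bounded factors. On the other hand, the sign of $\sigma_L^H$ is a delicate matter: in three-dimensional composites, geometry alone can reverse the Hall coefficient \cite{BM}.
\end{Remark}

From now on $\beta$ is large and $L\ge2\beta^2$. The positive constants $c,C$ may change from line to line and never depend on $\beta$ or $L$.

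\section{Some preliminary results on resistor networks}\label{sec_net}

The definitions of $\cD$, $\cE$ and $\Phi$ make sense for any connected periodic network $\cN$ with finitely many nodes per period and $\cD(x)<\infty$. An \emph{enlargement} of $\cN$ is obtained by adding nodes and edges. Its \emph{gain} is the resulting increase of $\cE$.

\begin{Lemma}\label{lem_gain}
The dissipation in the new edges of an enlargement is at most its gain. Moreover, let $\cN_1,\cN_2$ be enlargements of $\cN$ with gains $\Delta_1,\Delta_2$, and let $t\ge1$. Suppose that each admissible $u$ on $\cN_2$ agrees on $\cN$ with an admissible map on $\cN_1$ whose energy on the new edges is at most $t$ times that of $u$. Then $\Delta_1\le t\Delta_2$.
\end{Lemma}
\begin{proof}
The gain is the minimum of $[\cD_{\rm old}(u)-\cE(\cN)]+\cD_{\rm new}(u)$, and the bracket is nonnegative.
\end{proof}

\begin{Lemma}\label{lem_star}
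Join a new node $o$ to the nodes $v_1,\dots,v_n$ of $\cN$, and call $\Delta$ the gain. Let $\Delta_{ij}$ be the gain when only $\{o,v_i\}$ and $\{o,v_j\}$ are added. Then $\Delta\le\sum_{i<j}\Delta_{ij}$.
\end{Lemma}
\begin{proof}
Split $o$ into pendant nodes $o_1,\dots,o_n$, one for each new edge. This network has gain zero, and its minimizer $\Phi$ has value $\Phi_{v_i}$ at $o_i$. For periodic $\chi$ we have $\cD(\Phi+\chi)=\cE(\cN)+\cD(\chi)$. By network reduction, the minimum of $\cD(\chi)$ for given values at the $o_i$ equals $\sum_{i<j}k_{ij}|\chi_{o_i}-\chi_{o_j}|^2$, with $k_{ij}\ge0$. Forcing $\Phi+\chi$ to agree at all the $o_i$ gives $\Delta=\sum_{i<j}k_{ij}|\Phi_{v_i}-\Phi_{v_j}|^2$. Forcing it to agree at $o_i$ and $o_j$ gives $\Delta_{ij}\ge k_{ij}|\Phi_{v_i}-\Phi_{v_j}|^2$.
\end{proof}

\begin{Lemma}\label{lem_source}
Let $\chi$ be a vector valued function on a finite connected network, with sources $j_v:=\sum_{v'}g_{vv'}(\chi_v-\chi_{v'})$. Then $|\chi_p-\chi_q|\le R(p,q)\sum_v|j_v|$, where $R$ is the effective resistance.
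\end{Lemma}
\begin{proof}
Let $\psi$ be the potential of the unit current from $p$ to $q$, with $\psi_q=0$. Then $0\le\psi\le R(p,q)$ and $\chi_p-\chi_q=\sum_v\psi_vj_v$.
\end{proof}

\section{Dissipation and local changes of the configuration}\label{sec_local}

Let $N(A)$ be the number of sites in $A$. Let $P(A)=P_\omega(A)$ be the total dissipation of the edges that have a translate with an endpoint in $A$. By stationarity, $\E[P(Q_r)]\le2dr^d\sigma_L$. We control the number of sites by
\[
W:=1+\sup_{r\ge1}r^{-d}N(Q_r).
\]
Since $w(p,q)\ge|x_p-x_q|$, for $p$ in $Q_{\beta^2}$ and $0\le t\le3\beta$ we have
\begin{equation}\label{tail}
\sum_{q:\,w(p,q)\ge t}g_{pq}\le\beta^CWe^{-t}.
\end{equation}

\subsection{Very rare configurations}
The first estimate has a large loss in $\beta$, but it is uniform in $L$ and relative to $\sigma_L$.

\begin{Lemma}\label{lem_rare}
Let $1\le r\le L$ and let $Y\ge0$ be a function of the sites in $Q_r$. Then
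\begin{equation}\label{rare}
\E[P(Q_r)Y]\le e^{C\beta}r^C\,\E[Y^2]^{1/2}\sigma_L .
\end{equation}
Moreover, for each $j\ge0$ there is $C=C(j)$ such that
\begin{equation}\label{Wmom}
\E[W^jP(Q_r)]\le(\beta r)^C\sigma_L .
\end{equation}
\end{Lemma}
\begin{proof}
Fix the sites outside the translates of $Q_r$, and let $\xi,\xi'$ be two nonempty configurations in $Q_r$. Let $H(\xi)$ be the largest distance from a point of $Q_r$ to the set of positions of $\xi$, and set $Z(\xi):=|\xi|^2e^{2H(\xi)}$.

Consider the vector space of pairs $(u,s)$, where $s\in\R$ and $u$ is a map on the outer sites such that $u_p-sx_p$ is periodic. Let $\cF(u,s)$ be the least energy of the edges touching $\xi$, over the extensions of $u$ to $\xi$ with the same property. Define $\cF'$ in the same way from $\xi'$. These are nonnegative quadratic forms. We can extend $u$ by giving each site of $\xi$ the value at the spatially nearest site of $\xi'$, which is at $\dd$--distance at most $H(\xi')+2\beta$. This shows that $\cF\le A\cF'$ with $A:=|\xi|^2e^{2H(\xi')+4\beta}$. Symmetrically, $\cF'\le A'\cF$ with $A':=|\xi'|^2e^{2H(\xi)+4\beta}$.

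Let $\Phi,\Phi'$ be the two minimizers restricted to the outer sites (with $s=1$). Then $\cF(\Phi)$ and $\cF'(\Phi')$ are the two values of $P(Q_r)$. Test both Euler equations with $\Phi-\Phi'$ and subtract. Since the energy of $\Phi-\Phi'$ on the outer edges is nonnegative,
\[
\cF(\Phi)+\cF'(\Phi')\le\cF(\Phi,\Phi')+\cF'(\Phi,\Phi')\le(\sqrt A+\sqrt{A'})\sqrt{\cF(\Phi)\cF'(\Phi')}.
\]
It follows that
\begin{equation}\label{compare}
\cF(\Phi)\le4e^{4\beta}Z(\xi)Z(\xi')\cF'(\Phi').
\end{equation}
Set $Z(\emptyset):=0$. For a Poisson $\xi$, the event $\{\xi\ne\emptyset,\ H(\xi)>t\}$ has probability at most $Cr^de^{-ct^d}$. As $d\ge2$, we get $\E[Z^2]\le Cr^C$. In particular, for $C$ large the event $\{0<Z(\xi')\le Cr^C\}$ has probability at least $c$. Average \eqref{compare} over $\xi'$ in this event, multiply by $Y(\xi)$, and integrate over $\xi$ and the outer sites. We obtain $\E[P(Q_r)Y]\le Ce^{4\beta}r^C\,\E[ZY]\,\E[P(Q_r)]$, which gives \eqref{rare}.

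If $W>t\ge C$, then by periodicity $N(Q_b)\ge ctb^d$ for some $b$ of the form $2^i\wedge L$, $i\ge0$. This event has probability at most $e^{-ctb^d}$. Applying \eqref{rare} in $Q_{r\vee b}$ and summing over $b$, we get $\E[P(Q_r);W>t]\le e^{C\beta}r^Ce^{-ct}\sigma_L$. We use this bound for $t$ above a large multiple of $\beta r$, and $\E[P(Q_r)]\le2dr^d\sigma_L$ for smaller $t$. This proves \eqref{Wmom}.
\end{proof}

\subsection{Addition of finitely many sites}
We allow added sites to coincide, and we set
\[
\Delta^*_k(\omega):=\sup\big\{\cE(\omega+p_1+\dots+p_k)-\cE(\omega):\ p_1,\dots,p_k\text{ in }Q_\beta\big\}.
\]

\begin{Lemma}\label{lem_add}
For all $j,k$ there is $C=C(j,k)$ such that $\E[W^j\Delta_k^*]\le\beta^C\sigma_L$.
\end{Lemma}
\begin{proof}
Let $\beta\le r\le L$ and $\Lambda_r:=Q_r\times[-\beta,\beta]$. Let $\xi$ be a periodic configuration with a site $q$ in $Q_r$, and set $\Delta(p):=\cE(\xi+p)-\cE(\xi)$. The logarithms of the conductances at $p$ are $1$--Lipschitz in $p$. Using the minimizer for $\xi+p$ as a test map, we get
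\[
\Delta(p')\le\Delta(p)+(e^{\dd(p,p')}-1)P_{\xi+p}(Q_r),\qquad p,p'\in\Lambda_r .
\]
Hence $|\nabla\Delta(p)|\le CP_{\xi+p}(Q_r)$ almost everywhere. If $\dd(p,q)\le1$, giving $p$ the potential of $q$ shows that $\Delta(p)\le CP_\xi(Q_r)$. Such $p$ fill a subset of $\Lambda_r$ of volume at least $c$. The $L^1$ Poincar\'e inequality on the box $\Lambda_r$ therefore gives
\begin{equation}\label{poincare}
\int_{\Lambda_r}\Delta(p)\,dp\le r^C\Big(P_\xi(Q_r)+\int_{\Lambda_r}P_{\xi+p}(Q_r)\,dp\Big).
\end{equation}
This also holds for $\xi=\emptyset$, where $\Delta(p)=P_{\xi+p}(Q_r)$.

Let $r(\omega)$ be the smallest $r$ of the form $(2^i\beta)\wedge L$, $i\ge0$, with $N(Q_r)>0$. Set $r(\emptyset):=L$. By Lemma~\ref{lem_gain}, moving each $p_i$ by at most $1$ changes the gain of $p_1,\dots,p_k$ by a bounded factor. So $\Delta_k^*$ is at most $C$ times the integral of this gain over $\Lambda_\beta^k$. Adding the sites one at a time and using \eqref{poincare}, we get
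\[
\Delta_k^*\le r^C\sum_{i=0}^k\int_{\Lambda_r^i}P_{\omega+p_1+\dots+p_i}(Q_r)\,dp_1\cdots dp_i,\qquad r=r(\omega).
\]
The density of $m$ is at least $c/\beta$, and $W$ increases when sites are added. Hence the Mecke formula \cite[Theorem~4.4]{LP} yields
\[
\E[W^j\Delta_k^*;\,r(\omega)=r]\le r^C\,\E[W^{j+k}P(Q_r)Y_r],
\]
where $Y_\beta:=1$ and $Y_r:=\mathbf 1\{N(Q_{r/2})\le k\}$ for $r>\beta$. For $r=\beta$ we apply \eqref{Wmom}. For $r>\beta$, the Cauchy--Schwarz inequality with \eqref{rare} and \eqref{Wmom} gives the bound $r^Ce^{C\beta-cr^d}\sigma_L$. Since $d\ge2$, these terms sum to at most $\sigma_L$.
\end{proof}

\section{Proof of Theorem~\ref{thm_UB} (upper bound)}\label{sec_UB}

We use the three scales
\[
s_0:=\ln^3\beta,\qquad s_1:=\beta^{\frac1{4(d+1)}},\qquad s_2:=s_1^2 .
\]

\subsection{Dissipation in a crowded region}
We first show that, for a small region of positions and energies, the loss $e^{C\beta}$ in \eqref{rare} can be replaced by a power of $\beta$.

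\begin{Proposition}\label{prop_crowd}
Let $s_2/5\le|a|\le\beta$ and $U:=\{p:\dd(p,(0,a))\le s_1\}$. Then
\[
\E[P(U);\,N(U)\ge n]\le\beta^{C-n/2}\sigma_L\qquad\text{for all }n\ge1,
\]
where $C$ does not depend on $a$ or $n$.
\end{Proposition}
\begin{proof}
Let $\xi:=\omega\cap U$, and let $\omega'$ be obtained from $\omega$ by removing $\xi$. Then $\xi$ and $\omega'$ are independent. Write $W':=W(\omega')$. We compare $\omega$ with an enlargement $\cN$ of $\omega'$ that does not depend on $\xi$.

First add $2d$ auxiliary sites of energy $0$, one on each coordinate half-axis at distance $3\sqrt d\,s_1$ from the origin. Call $\omega''$ the resulting configuration. A site $v\in\omega''$ is \emph{near} if $|x_v|\le5ds_1$, and \emph{far} otherwise. The auxiliary sites are near. If $v$ is far, the closest auxiliary site $b=b(v)$ satisfies
\[
|x_v-x_b|^2\le|x_v|^2-6s_1|x_v|+9ds_1^2\le(|x_v|-2s_1)^2 .
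\]
Since also $\eps_{bv}=|e_v|\le\eps_{pv}$, we have $g_{pv}\le g_{bv}$ for all $p\in U$. We obtain $\cN$ from $\omega''$ by joining a new node $o$, placed at the origin, to each near site $v$ with conductance
\[
c_v:=\exp\{-\max(|a|-s_1,|e_v|)\}.
\]

Given an admissible $u$ on $\cN$, assign the value $u_o$ to all sites of $\xi$. A site $p\in\xi$ then has three kinds of edges with nonzero energy.
\begin{itemize}
\item For near $v\in\omega'$ we have $g_{pv}\le c_v$.
\item For far $v\in\omega'$ and $b=b(v)$ we have
\[
g_{pv}|u_v-u_o|^2\le2g_{bv}|u_v-u_b|^2+2g_{pv}|u_b-u_o|^2 .
\]
Here $\sum_vg_{pv}\le\beta^CW'e^{-(|a|-s_1)}=\beta^CW'c_b$, by \eqref{tail}.
\item An edge from $p$ to the translate by $Lk\ne0$ of a site of $\xi$ has conductance at most $e^{-L|k|}$. So its energy is at most that of the edge from an auxiliary site to its own translate by $Lk$.
\end{itemize}
By Lemma~\ref{lem_gain} we conclude that
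\begin{equation}\label{hub}
P(U)\le\cE(\omega)-\cE(\omega')\le\beta^C|\xi|^2W'\big(\cE(\cN)-\cE(\omega')\big).
\end{equation}

Next we apply Lemma~\ref{lem_star} to the node $o$. Keeping only its edges to $v$ and $v'$ amounts to joining $v$ and $v'$ by a resistance $1/c_v+1/c_{v'}$. Instead, add to $\omega''$ the two sites $(x_v,0)$ and $(x_{v'},0)$. The path from $v$ to $v'$ through them has resistance at most
\[
e^{|e_v|}+e^{10ds_1}+e^{|e_{v'}|}\le2(1/c_v+1/c_{v'}),
\]
because $|a|-s_1\ge10ds_1$. By Lemma~\ref{lem_gain} the gain of each pair is at most $2\Delta^*_{2d+2}(\omega')$. There are at most $\beta^CW'$ near sites, and $\cE(\omega'')-\cE(\omega')\le\Delta^*_{2d+2}(\omega')$. So \eqref{hub} gives
\[
P(U)\le\beta^C|\xi|^2(W')^3\Delta^*_{2d+2}(\omega').
\]
Now $m(U)\le Cs_1^{d+1}/\beta\le\beta^{-1/2}$, so $\E[|\xi|^2;|\xi|\ge n]\le C\beta^{-n/2}$. The law of $\omega'$ is that of $\omega$ conditioned on $\{N(U)=0\}$, an event of probability at least $1/2$. We conclude by independence and Lemma~\ref{lem_add}.
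\end{proof}

\subsection{Dissipation between twins}
We call two distinct sites \emph{twins} if $\dd(p,q)\le s_0$.

\begin{Proposition}\label{prop_twin}
We have
\[
\E\Big[\sum_{p\text{ in }Q_1}\ \sum_{q\text{ twin of }p}P_{pq}\Big]\le e^{-c\ln^2\beta}\sigma_L .
\]
\end{Proposition}
\begin{proof}
The sum has at most $\beta^CW^2$ terms. Let $n$ be the largest integer with $16^ns_0\le s_1/2$, so that $n\ge c\ln\beta$. The \emph{shells} of $p$ are the $n$ disjoint sets
\[
\{v:\ s<\dd(p,v)\le16s\},\qquad s=16^is_0,\quad 0\le i<n .
\]
We divide the sites $p$ into three classes.

\smallskip
\emph{Class 1: $|e_p|<s_2/4$.} Let $\mathcal A$ be the event that some path of $\cG_{s_2}$ starts in $Q_1$ and leaves $Q_{\beta^2/2}$. It depends only on the sites in $Q_{\beta^2}$. Such a path has at least $\beta^{3/2}$ steps, and the possible neighbors of a site form a set of $m$--measure at most $Cs_2^{d+1}/\beta=C\beta^{-1/2}$. Counting paths by the Mecke formula shows that $\mathcal A$ has probability at most $e^{-\beta^{3/2}}$. By \eqref{rare}, its contribution is at most $e^{-\beta}\sigma_L$.

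Outside $\mathcal A$, apply Lemma~\ref{lem_source} to $\Phi$ on the network induced by the $\cG_{s_2}$--component of $p$. This component contains $q$, since $w(p,q)\le s_2/2$. The sources are sums of currents through edges with $w>s_2$. By the Cauchy--Schwarz inequality and \eqref{tail}, and since $R(p,q)\le1/g_{pq}$,
\[
P_{pq}\le g_{pq}^{-1}(\beta W)^Ce^{-s_2}P(Q_{\beta^2})\le(\beta W)^Ce^{-s_2/2}P(Q_{\beta^2}).
\]
By \eqref{Wmom} these terms contribute at most $\beta^Ce^{-s_2/2}\sigma_L$.

\smallskip
\emph{Class 2: $|e_p|\ge s_2/4$, and the shell with some parameter $s$ is empty.} The conductances are unchanged if all energies change sign, so for the following deterministic bound we may assume $a:=e_p>0$. Note that $a\ge16s$. Define
\[
I:=\{v\in\omega:\dd(p,v)\le s\},\qquad K:=\{v\in\omega\setminus I:\ w(p,v)<a+3s\}.
\]
Then $q\in I$ and $w(p,q)\le a+s$. Every edge touching $I$ has $w\ge a-s$, and every edge from $I$ to the complement of $I\cup K$ has $w\ge a+2s$.

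If $v\in K$, then $|x_v-x_p|<3s$ and $-3s<e_v<a+3s$. Since the shell is empty, $\dd(p,v)>16s$, and this forces $e_v<a-13s$. Therefore
\begin{equation}\label{short}
w(v,v')\le6s+3s+(a-13s)=a-4s\qquad\text{for all }v,v'\in K .
\end{equation}
Pick $v_0\in K$. Form a network on $I\cup\{v_0\}$ by keeping the edges inside $I$ and redirecting to $v_0$ all edges from $I$ to $K$. (If $K=\emptyset$, use $I$ alone.) Since $\Phi$ is harmonic in the original network, its source at $y\in I$ in the new one is
\[
\sum_{v\in K}g_{yv}(\Phi_v-\Phi_{v_0})-\sum_{v\notin I\cup K}g_{yv}(\Phi_y-\Phi_v).
\]
The source at $v_0$ is minus the sum of the others. By \eqref{short}, the first sum has modulus at most $(\beta W)^Ce^{-(a-s)}e^{(a-4s)/2}P(Q_\beta)^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{tail}, the second has modulus at most $(\beta W)^Ce^{-(a+2s)/2}P(Q_\beta)^{1/2}$. Both exponents equal $-a/2-s$, so Lemma~\ref{lem_source} gives
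\[
P_{pq}\le g_{pq}^{-1}(\beta W)^Ce^{-a-2s}P(Q_\beta)\le(\beta W)^Ce^{-s_0}P(Q_\beta).
\]
By \eqref{Wmom} this class contributes at most $\beta^Ce^{-s_0}\sigma_L$.

\smallskip
\emph{Class 3: $|e_p|\ge s_2/4$, and no shell is empty.} Choose an integer $a\in[-\beta,\beta]$ with $|a-e_p|\le1$. The set $U$ of Proposition~\ref{prop_crowd} contains $p$ and all its shells, so $N(U)\ge n$. The sites $p$ with a given $a$ contribute at most $2P(U)$. Summing over $a$, this class contributes at most $\beta^{C-n/2}\sigma_L\le e^{-c\ln^2\beta}\sigma_L$.
\end{proof}

\subsection{Conclusion of the proof}
Let $T=\{p,q,r\}$ have spatial diameter $D$, and let $P_T$ be the total dissipation of its three edges. We have $2|S_T(\Phi)|\le|\Phi_q-\Phi_p|\,|\Phi_r-\Phi_p|$. So, by \eqref{gamma}, for each choice of the vertex $p$,
\begin{equation}\label{triad}
|h_T|\le CD^2\exp\Big\{-\tfrac12\big[\,|x_q-x_r|+(\eps_T-\eps_{pq})+(\eps_T-\eps_{pr})\big]\Big\}\sqrt{P_{pq}P_{pr}} .
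\end{equation}
The three terms in the square bracket are nonnegative. Set
\[
\delta:=\max\{D,\ \eps_T-\eps_{pq},\ \eps_T-\eps_{qr},\ \eps_T-\eps_{pr}\}.
\]
For a suitable choice of $p$ the bracket is at least $\delta$. Hence, if $\delta>s_0/3$,
\begin{equation}\label{big}
|h_T|\le Ce^{-s_0/12}D^2e^{-D/4}P_T .
\end{equation}

If $\delta\le s_0/3$, then $T$ contains two twins. Indeed, let $p$ have the largest value of $|e_p|$, and suppose without loss that $e_p\ge0$. If $e_p\le\delta$, all energy differences are at most $2\delta$. If $e_p>\delta$, the inequality $\eps_{qr}\ge\eps_T-\delta$ forces $\max(e_q,e_r)\ge e_p-\delta$. In both cases $p$ has a twin in $T$, say $q$. Then \eqref{triad} gives, for every $\theta>0$,
\begin{equation}\label{small}
|h_T|\le Cs_0^2\,\big(\theta P_T+\theta^{-1}P_{pq}\big).
\end{equation}

We sum \eqref{big} and \eqref{small} by fixing an edge and summing first over the third vertex. By stationarity,
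\[
\sigma_L^*\le Cs_0^{d+2}\,\E\Big[W\sum_{p\text{ in }Q_1}\sum_q\big(e^{-s_0/12}+\theta+\theta^{-1}\mathbf 1\{p,q\text{ twins}\}\big)P_{pq}\Big].
\]
By \eqref{Wmom}, the Cauchy--Schwarz inequality and Proposition~\ref{prop_twin},
\[
\sigma_L^*\le\beta^C\big(e^{-s_0/12}+\theta+\theta^{-1}e^{-c\ln^2\beta}\big)\sigma_L .
\]
The choice $\theta=e^{-\frac c2\ln^2\beta}$ proves Theorem~\ref{thm_UB}. \qed

\section{Proof of Theorem~\ref{thm_LB} (lower bound)}\label{sec_LB}

Let $d\ge3$. Fix a small $\kappa>0$ and set
\[
\eta:=\kappa/20,\qquad \ell:=1+\eta/2,\qquad \ell':=1+\eta .
\]
Constants may now depend on $\kappa$. By Fact~\ref{fact_mott} and \eqref{usc}, for $\beta$ large and then $L$ large,
\begin{equation}\label{sigmaUB}
\sigma_L\le e^{-(1-\eta)\zeta}.
\end{equation}
We will prove that, for $\beta$ large and along a sequence $L\to\infty$,
\begin{equation}\label{goal}
\sigma_L^*\ge e^{-(1+2\kappa)\zeta}.
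\end{equation}
Since $\sigma_L^*\le\sigma_L$ by Theorem~\ref{thm_UB} and $\kappa$ is arbitrary, \eqref{sigmaUB} and \eqref{goal} imply Theorem~\ref{thm_LB}.

\subsection{Good blocks}
In this subsection positions and energies are divided by $\zeta$. We call these the \emph{rescaled units}. A site is \emph{low} if $|e_p|\le3$. For $\beta$ large, by \eqref{zeta}, the low sites of a period form a homogeneous PPP of intensity $\lambda_c$. We color them independently, red with probability $\eta/4$ and blue otherwise. The graph $\cG_\ell$ on the blue sites is supercritical. We call its paths \emph{blue paths}.

A \emph{cell} is a cube $\kappa(y+Q_1)$, $y\in\Z^d$. Two cells are adjacent if they share a face. A cell is \emph{vacant} if it contains no low site. This has probability $e^{-6\lambda_c\kappa^d}$, which is close to one.

\begin{Definition}[Terminals and good blocks]\label{def_good}
Let $n\in\kappa\mathbb N$. A \emph{terminal} of the block $0$ is a blue site $v$ in $Q_n$ with the following properties: $e_v>0$; $v$ is the only low site of its cell and lies within $\kappa/100$ of the center; a blue path from $v$ leaves $Q_{8n}$; a path of vacant cells starts next to the cell of $v$ and leaves $Q_{8n}$. The block $0$ is \emph{good} if:
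\begin{itemize}
\item[(a)] it has a terminal;
\item[(b)] all sites in $Q_{3n}$ from which a blue path leaves $Q_{5n}$ are connected to each other in $\cG_{\ell'}$ within $Q_{6n}$;
\item[(c)] all vacant cells meeting $Q_{4n}$ from which a vacant path leaves $Q_{5n}$ are connected to each other by vacant paths within $Q_{7n}$;
\item[(d)] $Q_{10n}$ contains at most $n^{d+1}$ low sites.
\end{itemize}
For the block $z\in\Z^d$ we translate these definitions by $nz$.
\end{Definition}

\begin{Lemma}\label{lem_good}
If $\kappa$ is small, the probability that a block is good tends to $1$ as $n\to\infty$.
\end{Lemma}

The proof is in Appendix~\ref{app}. Whether the block $0$ is good depends only on the colored low sites in $Q_{10n}$, so its probability does not depend on $\beta$. We fix $n$ large and take $L=Mn\zeta$, with $M\to\infty$ an integer. In each good block $z$ we choose a terminal $v(z)$, measurably and periodically.

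\subsection{Surfaces of good blocks}
A \emph{triple} $\tau$ consists of three corners of a unit square of $\Z^d$, modulo $M\Z^d$. It is good if its three blocks are good. In that case $S_\tau(\Phi)$ denotes the area $S_T(\Phi)$, in the original units, of the triad $T$ formed by the three terminals.

\begin{Lemma}\label{lem_area}
For $\beta$ and $M$ large there is a triple $\tau$ with $\E[\,|S_\tau(\Phi)|;\ \tau\text{ good}\,]\ge1$.
\end{Lemma}
\begin{proof}
Define $F:\Z^d\to\R^2$ by $F(z):=(\Phi^1_{v(z)},\Phi^2_{v(z)})$ if $z$ is good, and $F(z):=n\zeta(z^1,z^2)$ otherwise. Then $F(z+Mk)=F(z)+L(k^1,k^2)$. To an oriented unit square we associate the oriented area $A$ of the quadrilateral formed by the images of its corners. The function $A$ is periodic, and its sum over the oriented boundary of a three-dimensional unit cube is zero. Its sum over an $M\times M$ square parallel to the $(1,2)$--plane is $L^2$. Indeed, this sum is the oriented area enclosed by the image of the boundary, whose opposite sides are translates of each other by $(L,0)$ and $(0,L)$.

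Fix $z^4,\dots,z^d$ and consider the unit cubes of the cylinder $(\R/M\Z)^2\times[0,M]$. Call a cube \emph{clean} if its eight corners are good. Let $t(b)$ be the least number of clean cubes on a path of face-adjacent cubes from the bottom layer to the cube $b$, endpoints included. Suppose that $t(b)<M/2$ for some $b$ in the top layer. Then there is a self-avoiding path of $M$ cubes, starting in the bottom layer, of which at least $M/2$ are not clean. Let $\pi$ be the probability that a cube is not clean. The range of dependence does not depend on $n$, so such a path exists with probability at most $M^212^M\pi^{cM}$, with $c$ independent of $n$. By Lemma~\ref{lem_good} this is less than $1/2$ if $n$ was chosen large enough.

Suppose there is no such path. For each integer $2\le j\le M/2$, the set $\{t<j\}$ contains the bottom layer and misses the top layer. So the sum of $A$ over the faces separating $\{t<j\}$ from $\{t\ge j\}$ equals $L^2$. Such a face lies between a cube with $t=j-1$ and a clean cube with $t=j$. Hence its corners are good, and different values of $j$ give different faces. Split each face into two triples, and sum over $j$ and over the $M^{d-3}$ cylinders. This gives
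\[
\sum_\tau\E[\,|S_\tau(\Phi)|;\ \tau\text{ good}\,]\ge cM^{d-2}L^2=cM^d(n\zeta)^2 .
\]
The claim follows, since there are at most $CM^d$ triples.
\end{proof}

\subsection{Construction of a triad}
Fix $\tau$ as in Lemma~\ref{lem_area}. By translation invariance we may assume that $0\in\tau$. Suppose that $\tau$ is good, with terminals $v_1,v_2,v_3$. By (b) and (d), they are joined by paths of at most $C$ edges, each of conductance at least $e^{-\ell'\zeta}$. Hence $|\Phi_{v_i}-\Phi_{v_j}|\le V$, where
\[
V^2:=Ce^{\ell'\zeta}P(Q_\beta).
\]

We now build three wires, working in rescaled units. By (c), the cells of the terminals are adjacent to one connected set of vacant cells in $Q_{7n}$. Attach them as leaves to a spanning tree of this set. The paths between the three leaves form three legs that meet only in one vacant cell $O$. The $i$-th \emph{wire} is the polygonal line through the centers of the cells of the $i$-th leg. It starts at the center of the cell of $v_i$ and ends at its \emph{tip}, the center of the face through which the leg enters $O$. Each wire is at distance at least $\kappa/2$ from the other wires and from all low sites except its own terminal. The tips are at mutual distance at most $\kappa$.

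Along each wire, ends included, we place sites of energy $\ell'$ with spacing $\kappa/50$. Their total number is at most a constant $k$. We return to the original units and let each new site vary in the unit cube of $\R^{d+1}$ centered at it. For any such choice $\mathbf p$ of the new sites, let $\Phi'$ be the harmonic coordinates of $\omega+\mathbf p$, and let $T=\{p_1,p_2,p_3\}$ be the triad of the three tips.

\begin{Lemma}\label{lem_wire}
There is a random variable $Y\ge0$, not depending on $\mathbf p$, such that $\E[Y]\le1/2$ and, when $\tau$ is good, $|S_T(\Phi')|\ge|S_\tau(\Phi)|-Y$.
\end{Lemma}
\begin{proof}
Call a new edge \emph{internal} if it joins two sites of the same wire, or a site of a wire to the terminal of that wire. Call the other new edges \emph{lateral}. Let $\cN$ be the network $\omega+\mathbf p$ without the lateral edges. In $\cN$ each wire is attached at a single node. So the harmonic coordinates of $\cN$ are given by $\Phi$, extended to the $i$-th wire by the constant $\Phi_{v_i}$.

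The terminals have energies in $(0,\ell\zeta]$. Hence the edge from a terminal to the first site of its wire, and the edges between consecutive sites of a wire, have $w\le(\ell'+\kappa/50)\zeta+C$. The effective resistance in $\cN$ between two tips is therefore at most $Ce^{(\ell'+\kappa/50)\zeta}$.

Lateral edges have $w\ge(\ell'+\kappa/2)\zeta-C$. For edges to low sites, to other wires and to translates of wires this follows from the distances above, and for the other edges from $w\ge3\zeta$. By \eqref{tail}, the total lateral conductance is at most $\beta^CWe^{-(\ell'+\kappa/2)\zeta}$. By Lemma~\ref{lem_gain}, the total lateral dissipation of $\Phi'$ is at most $\Delta_k^*(\omega)$.

Apply Lemma~\ref{lem_source} to the periodic function $\Phi'-\Phi$, on the quotient of $\cN$ by $L\Z^d$. Its sources are sums of currents of $\Phi'$ through lateral edges. By the Cauchy--Schwarz inequality we get $|(\Phi'_{p_i}-\Phi'_{p_j})-(\Phi_{v_i}-\Phi_{v_j})|\le X$, where
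\[
X^2:=\beta^CW\Delta_k^*\,e^{(\ell'+\kappa/25-\kappa/2)\zeta}.
\]
Thus we can take $Y:=VX+X^2$. By Lemma~\ref{lem_add} and \eqref{sigmaUB}, and since $2\eta=\kappa/10$,
\[
\E[V^2]\le\beta^Ce^{0.1\kappa\zeta},\qquad \E[X^2]\le\beta^Ce^{-0.36\kappa\zeta}.
\]
Hence $\E[Y]\le\beta^Ce^{-0.13\kappa\zeta}\le1/2$ for $\beta$ large.
\end{proof}

\subsection{Conclusion of the proof}
By \eqref{gamma} we have $\gamma_T\ge ce^{-(\ell'+3\kappa/2)\zeta}$. As a function of the displacements of the tips, $S_T(x)$ is a polynomial of degree two with a coefficient equal to $1/2$. So the integral of $|S_T(x)|$ over the unit cubes is at least $c$. The density of $m$ is at least $c/\beta$. Therefore Lemmas~\ref{lem_area} and~\ref{lem_wire} give
\begin{equation}\label{last}
\E\Big[\int|h_T(\omega+\mathbf p)|\,m(d\mathbf p);\ \tau\text{ good}\Big]\ge\beta^{-C}e^{-(\ell'+3\kappa/2)\zeta},
\end{equation}
where $m(d\mathbf p)$ is the product measure on the unit cubes.

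To bound the left side from above, we integrate over all tuples of at most $k$ low sites in $Q_{10n\zeta}$, taking the first three as $T$. Of the event that $\tau$ is good we keep only condition (d) for the block $0$. After the addition there are at most $n^{d+1}+k$ low sites in $Q_{10n\zeta}$, so each triad belongs to a bounded number of tuples. By the Mecke formula and stationarity, the left side of \eqref{last} is at most
\[
C\,\E\Big[\sum_{T\text{ in }Q_{10n\zeta}}|h_T|\Big]\le C\zeta^d\sigma_L^* .
\]
Since $\ell'+3\kappa/2<1+2\kappa$, this proves \eqref{goal} and hence Theorem~\ref{thm_LB}. \qed

\appendix
\section{Proof of Lemma~\ref{lem_good}}\label{app}

We work in rescaled units and in infinite volume, and we check that each condition of Definition~\ref{def_good} has probability tending to one. For (d) this follows from Markov's inequality. For (c) it is the standard Peierls estimate for Bernoulli site percolation with density close to one (see \cite{DP}).

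\subsection{Condition (a)}
Almost surely there are an infinite blue path, starting at some site $v$ with $|e_v|<\ell$, and an infinite self-avoiding path $\Gamma$ of vacant cells. Take a path of adjacent cells from the cell of $v$ to $\Gamma$, stopped when it first meets $\Gamma$. Insert one blue site in the cell of $v$ very close to $x_v$, and one very close to the center of each cell of this path, all with small positive energies. The last inserted site is then a terminal for which both required paths are infinite: the vacant one is the remaining part of $\Gamma$.

The allowed insertions form a set of positive measure. By the Mecke formula, such a terminal exists with positive probability. By ergodicity under $\kappa\Z^d$ it exists almost surely. So $Q_n$ contains one with probability tending to one.

\subsection{Condition (b)}
We adapt the sprinkling argument of Benjamini and Tassion \cite{BT}, combined with a surface order bound as in Severo \cite{Se}. Partition $\R^d$ into cubes of side $b:=\lceil(\ln n)^{2/3}\rceil$, which we call \emph{boxes}. Let $\pi$ be the probability that no blue path starting in a given box reaches sup-distance $10n$ from its starting point. A blue path crossing $Q_{30n}$ must visit one of the at most $C(n/b)^{d-1}$ boxes of a central layer. By the Harris--FKG inequality \cite[Theorem~20.4]{LP} and Fact~\ref{fact_cross},
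\[
\pi^{C(n/b)^{d-1}}\le e^{-cn^{d-1}} .
\]
As $d\ge3$, we get $\pi\le e^{-c(\ln n)^{4/3}}$.

Call \emph{long} a component of the blue graph $\cG_\ell$ restricted to $Q_{6n}$ if it meets both $Q_{4n}$ and the complement of $Q_{5n}$. With probability tending to one, every box contained in $Q_{4n}$ meets a long component, and there are at most $n^{d+1}$ long components. We condition on such a blue configuration.

Let $k:=\lceil(d+1)\log_2n\rceil+1$. Split the red sites into $k$ independent PPPs of equal intensity, and add these in $k$ rounds. At each stage, group the long components into \emph{classes} according to their connection in $\cG_{\ell'}$ within $Q_{6n}$. A class meets a set if one of its long components does. Take equally spaced concentric cubes $Q_{4n}=B_0\supset B_1\supset\dots\supset B_k=Q_{3n}$. Let $U_i$ be the number of classes meeting $B_i$ after $i$ rounds.

Suppose that after $i$ rounds at least two classes meet $B_{i+1}$, and let $\mathcal K$ be one of them. The set $B_i\setminus B_{i+1}$ contains at least $\sqrt n$ disjoint connected shells of boxes surrounding $B_{i+1}$. Each shell meets $\mathcal K$ and another class, and each of its boxes meets some class. So each shell contains two equal or adjacent boxes, one meeting $\mathcal K$ and one meeting a different class. Since $\ell'-\ell=\eta/2$, these two classes can be joined by a chain of at most $Cb$ red sites of small energy inside the two boxes. In the next round this happens with probability at least $(c/k)^{Cb}=n^{-o(1)}$, independently for different shells.

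By a union bound, with probability tending to one, in every round each such $\mathcal K$ merges with another class meeting $B_i$. Then $U_{i+1}\le U_i/2$ whenever at least two classes meet $B_{i+1}$ after $i$ rounds. This cannot happen in all $k$ rounds, because $U_0\le n^{d+1}$ and $U_k\ge1$. So at some stage only one class meets $Q_{3n}$, which gives (b). \qed

\end{document}
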